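\documentclass[aps,prl,reprint,longbibliography]{revtex4-2}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue,urlcolor=magenta]{hyperref}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tr}{\mathsf{T}}

\begin{document}

\title{Exact magnetic field dependence and optimal bounds for conductivities in anomalous hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Drude weights of the longitudinal electric, thermoelectric and thermal conductivities of an anomalous relativistic fluid obey optimal bounds at every value of the magnetic field. We first obtain the weights in closed form, for any number of $U(1)$ currents with chiral and mixed gravitational anomalies, in any hydrodynamic frame, and to all orders in the field and in derivatives. The $B^2$ term of first-order hydrodynamics, which had been discarded as frame dependent, turns out to be correct in every frame: what changes with the frame is the equilibrium state that is called static. For one current, thermodynamic stability confines the weights to an interval that involves no susceptibility or transport coefficient other than the anomalies, and neither end can be improved. In a neutral fluid with anomaly coefficient $c$ the upper end is $|cB|$, the value for the lowest Landau level.
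\end{abstract}

\maketitle

Hydrodynamics describes thermal matter through its conserved densities. These are usually traded for a temperature, chemical potentials and a velocity, and the way this is done is the choice of frame. For a fluid with a chiral anomaly \cite{SonSurowka} in a magnetic field the choice matters already in equilibrium, because energy and charge then flow along the field. The thermodynamic frame reads $T$, $\mu_a$ and $u^\mu$ off the Gibbs weight
\begin{equation}
\label{Eq:Gibbs}
\exp\left[\left(u_\mu P^\mu+\mu_a Q^a\right)/T\right] ,
\end{equation}
and an impurity moving with this $u^\mu$ feels no drag \cite{Rajagopal,StephanovYee}. The Landau frame uses instead the timelike eigenvector of the stress tensor.

The conductivity along the field has a pole, $\sigma\simeq iD/\omega$, and the anomaly contributes to its Drude weight $D$. Landsteiner, Liu and Sun computed the $B^2$ term of $D$ from first-order hydrodynamics in the Landau frame \cite{LLS}; see also \cite{LDS,AbbasiMagneto}. Amoretti, Brattan, Martinoia and Matthaiakakis then observed that this term changes with the frame, and concluded that it is unphysical \cite{ABMM}. They proposed to count $B$ as order zero in derivatives, as in \cite{Ammon}, and argued that the Landau frame is then unavailable. For one current without a mixed gravitational anomaly they found the thermoelectric weights to all orders in $B$. This was extended to $U(1)_V\times U(1)_A$ fluids with relaxation in \cite{Relaxation}. These all-order formulae contain the susceptibilities of the magnetised fluid, which are known only in particular models, such as the holographic ones of \cite{LLS,Lublinsky}. They therefore leave open how large the effect of the anomaly can be.

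In this paper we answer that question. We first derive the weights for arbitrary anomalies and for equilibrium states with an arbitrary drift along the field, Eq.~\eqref{Eq:Drude}. The results of \cite{LLS,ABMM,Relaxation} for the pole are special cases. We use this formula to show that the frame dependence found in \cite{ABMM} is a physical dependence on the drift, and we show that the Landau frame exists at every $B$. Our main result is the pair of bounds \eqref{Eq:Lower} and \eqref{Eq:Upper}, together with the proof that they are optimal. For one current they take the explicit form \eqref{Eq:OneCurrentBound}. To our knowledge no such upper bound was known at finite density or with a mixed anomaly.

\textit{The anomalous fluid in a strong field.}
We consider a Lorentz-invariant theory in $(3+1)$ dimensions with covariant currents $J^a$, $a=1,\dots,N$, coupled to non-dynamical gauge fields,
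\begin{subequations}
\label{Eq:Ward}
\begin{align}
\nabla_\mu T^{\mu\nu}&=F_a^{\nu\lambda}J^a_\lambda\; ,\\
\nabla_\mu J^{a\mu}&=C^{abc}E_{b\mu}B^\mu_c\; ,
\end{align}
\end{subequations}
with $C^{abc}$ totally symmetric. The magnetic fields $B_a$ are constant, point along $z$ and may have any size. We denote them collectively by $B$. The mixed anomaly adds curvature terms to \eqref{Eq:Ward}. For the sources used below these are suppressed by two powers of the frequency and do not affect the pole.

We make the usual hydrodynamic assumptions. The temperature is non-zero, and energy, momentum and the $N$ charges are the only slow variables. The constitutive relations have a derivative expansion around the magnetised state, and loops of hydrodynamic fluctuations are neglected. The states \eqref{Eq:Gibbs} lie in a stable phase, with a smooth pressure and a positive definite susceptibility matrix.

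Rotations about $z$ decouple the transverse response at zero wave vector, so we restrict spacetime indices to $(t,z)$. Boosts along $z$ leave the magnetic fields invariant. The equilibrium states therefore carry a rapidity $\eta$, or drift velocity $v=\tanh\eta$, and we write
\begin{equation}
u^\mu=(\cosh\eta,\sinh\eta)\; ,\quad b^\mu=(\sinh\eta,\cosh\eta)\; .
\end{equation}
Then $B_a^\mu=B_ab^\mu$ and $E_a^\mu=E_ab^\mu$, and the anomaly equation becomes $\nabla_\mu J^{a\mu}=k^{ab}E_b$ with $k^{ab}=C^{abc}B_c$.

\textit{Constitutive relations along the field.}
It is convenient to treat the entropy current as a zeroth current, $\cJ^{A}=(S,J^a)$ with $A=0,\dots,N$. In terms of the pressure along the field, $p(T,\mu_a,B)$, we define
\begin{gather}
y_A=(T,\mu_a)\; ,\qquad \rho^A=\frac{\partial p}{\partial y_A}=(s,n^a)\; ,\nonumber\\
H^{AB}=\frac{\partial^2p}{\partial y_A\partial y_B}\; ,\qquad w=y\cdot\rho=\epsilon+p\; .
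\end{gather}
At order zero in derivatives the thermodynamic frame gives \cite{Ammon}
\begin{subequations}
\label{Eq:Constitutive}
\begin{align}
T^{\mu\nu}&=\epsilon u^\mu u^\nu+p\,b^\mu b^\nu+\tfrac12 g\,(u^\mu b^\nu+b^\mu u^\nu)\; ,\\
\cJ^{A\mu}&=\rho^Au^\mu+j^Ab^\mu\; ,
\end{align}
where
\begin{equation}
j=Ky\; ,\quad g=y\cdot Ky\; ,\quad K=\begin{pmatrix}\gamma&0\\0&k^{ab}\end{pmatrix} .
\end{equation}
\end{subequations}
Here $\gamma=c_g^aB_a$ is fixed by the mixed anomaly \cite{LMP,JLY}. For $N=1$ we write $k=cB$ and $\gamma=c_gB$. A right-handed Weyl fermion has $c=1/4\pi^2$ and $c_g=1/12$.

These are the relations of an anomalous fluid in $(1+1)$ dimensions \cite{DHN,JainSharma}. We recall why their form is not corrected at higher orders in $B$. Let $\Gamma_\mu$ be the spin connection of the $(t,z)$ plane and $\Theta_\mu=\partial_\mu\eta+\Gamma_\mu$, so that $\nabla_\mu u^\nu=\Theta_\mu b^\nu$ and $\nabla_\mu b^\nu=\Theta_\mu u^\nu$. If $j$ and $g$ are left as unknown functions of $y$, the energy and charge equations give
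\begin{align}
T\nabla_\mu S^\mu={}&(y\cdot j-g)\,u^\mu\Theta_\mu+b^\mu\left(y\cdot\partial_\mu j-\tfrac12\partial_\mu g\right)\nonumber\\
&+(j^a-k^{ab}\mu_b)E_a\; .
\end{align}
In the thermodynamic frame each bracket vanishes. The first two imply that $j=\frac12\partial g/\partial y$ and that $g$ is homogeneous of degree two in $y$. The third then fixes $g$ up to the constant $\gamma$. The field is only a parameter in this argument.

We collect the fluctuations of the currents in the $(N+2)$-component object
\begin{equation}
\label{Eq:Phi}
\Phi^\mu=\left(\delta S^\mu,\;\delta J^{a\mu},\;b_\nu\delta T^{\mu\nu}\right) ,
\end{equation}
where $T\delta S^\mu\equiv-u_\nu\delta T^{\mu\nu}-\mu_a\delta J^{a\mu}$. All coefficients take their background values, so $\Phi^\mu$ depends on the state but not on the frame. Varying \eqref{Eq:Constitutive} with $\lambda=(\delta y,\delta\eta)$, $\delta u^\mu=b^\mu\delta\eta$ and $\delta b^\mu=u^\mu\delta\eta$, we find
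\begin{subequations}
\label{Eq:Linear}
\begin{gather}
\Phi^\mu=\left(u^\mu\chi+b^\mu\Lambda\right)\lambda\; ,\\
\chi=\begin{pmatrix}H&j\\ j^\tr&w\end{pmatrix} ,\qquad
\Lambda=\begin{pmatrix}K&\rho\\ \rho^\tr&g\end{pmatrix} .
\end{gather}
\end{subequations}
The susceptibility matrix $\chi$ is positive definite by assumption.

\textit{Positivity of fluctuations.}
Stability of the drifting states gives more than $\chi>0$. This is an instance of the link between thermodynamic stability and causality \cite{Gavassino}. Set $\beta_\mu=u_\mu/T$ and $\nu_a=\mu_a/T$. In the state \eqref{Eq:Gibbs}, the variance per unit volume of $\delta\beta_\mu P^\mu+\delta\nu_aQ^a$ is
\begin{equation}
\delta\beta_\mu\delta T^{t\mu}+\delta\nu_a\delta J^{at}=\frac{\lambda\cdot\Phi^t}{T}
=\frac{\cosh\eta}{T}\,\lambda\cdot(\chi+v\Lambda)\lambda\; .
\end{equation}
It is non-negative for all $|v|<1$, and $\chi$ and $\Lambda$ do not depend on $v$. Hence
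\begin{equation}
\label{Eq:Positivity}
\chi\pm\Lambda\geq0\; ,
\end{equation}
and $\chi+v\Lambda$ is positive definite for $|v|<1$. Equivalently, the eigenvalues of $\chi^{-1}\Lambda$, which are the velocities of the sound and chiral magnetic waves \cite{KharzeevYee}, lie in $[-1,1]$.

The last diagonal entries of \eqref{Eq:Positivity} give $w\geq|g|$, and equality is impossible. Suppose that $w=g$. The last row of $\chi-\Lambda\geq0$ then vanishes, so $\rho=j$. Since $w-g$ is at a minimum, its gradient $(H-K)y+\rho-j$ vanishes too. Thus $\chi$ annihilates $(y,-1)$, which contradicts $\chi>0$. The case $w=-g$ is the same with $K\to-K$.

As a first consequence, the Landau frame exists at any field. The velocity $\tilde u=u\cosh f+b\sinh f$ satisfies $T^{\mu\nu}\tilde u_\nu=-\tilde\epsilon\,\tilde u^\mu$ exactly for
\begin{equation}
\label{Eq:Landau}
\tanh2f=\frac gw\; ,\quad \tilde\epsilon=\frac{\epsilon-p+\sqrt{w^2-g^2}}{2}\; ,
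\end{equation}
and $f$ is real because $w>|g|$. The scalar variables of this frame are $\tilde\epsilon$ and $\tilde n^a=-J^{a\mu}\tilde u_\mu$. The $\cO(B^2)$ mismatch noted in \cite{ABMM} is their difference from $\epsilon$ and $n^a$.

Taking the Schur complement of $w\pm g$, we can now write \eqref{Eq:Positivity} as
\begin{equation}
\label{Eq:Lpm}
H\geq L_\pm\equiv\frac{(\rho\pm j)(\rho\pm j)^\tr}{w\pm g}\mp K\; .
\end{equation}
Note that $L_\pm y=\rho$.

\textit{The conductivities to all orders.}
We drive the fluid with homogeneous electric fields $E_a(t)$. Following Luttinger \cite{Luttinger}, we represent a thermal gradient by a uniform gravitational field along $b^\mu$, that is, by $\Gamma_\mu=-\mathfrak a(t)u_\mu$. For $v=0$ this is the metric $g_{tt}=-(1+\mathfrak az)^2$. The two drives combine into
\begin{equation}
\cE_A=\left(-\mathfrak aT,\;E_a-\mathfrak a\mu_a\right) ,
\end{equation}
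whose first entry plays the role of $-\partial_zT$. In orthonormal components, the linearisation of \eqref{Eq:Ward} reads
\begin{subequations}
\begin{align}
\partial_\mu\delta J^{a\mu}&=k^{ab}E_b-\mathfrak aj^a\; ,\\
b_\nu\partial_\mu\delta T^{\mu\nu}&=n^aE_a-\mathfrak aw\; ,\\
-u_\nu\partial_\mu\delta T^{\mu\nu}&=j^aE_a-\mathfrak ag\; .
\end{align}
\end{subequations}
The right-hand sides involve only equilibrium one-point functions. In terms of \eqref{Eq:Phi} these equations are
\begin{equation}
\label{Eq:EOM}
\partial_\mu\Phi^\mu=\Lambda x\; ,\qquad x=(\cE,0)\; .
\end{equation}
We define the conductivity matrix by $\delta\cJ^{Az}=\Sigma^{AB}\cE_B$, so that $\sigma^{ab}=\Sigma^{ab}$, $\alpha^a=\Sigma^{a0}$ and $\kappa=T\Sigma^{00}$.

At zero wave vector \eqref{Eq:EOM} gives $\Phi^t=(i/\omega)\Lambda x$. Every derivative correction to \eqref{Eq:Linear} is either proportional to $\cE$ or carries a factor $\omega\lambda$, and both kinds are finite as $\omega\to0$. Eliminating $\lambda$, we obtain
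\begin{equation}
\label{Eq:Elimination}
\Phi^z=(\Lambda+v\chi)(\chi+v\Lambda)^{-1}\Phi^t+\cO(\omega^0)\,\cE\; .
\end{equation}
A change of frame is an invertible linear redefinition of $\lambda$, which may involve $B$, $\omega$ and $\cE$. It cannot alter the relation between $\Phi^z$, $\Phi^t$ and $\cE$ from which $\lambda$ has been eliminated. For a given state, $\Sigma$ is therefore frame independent.

Since $\Lambda+v\chi=v(\chi+v\Lambda)+(1-v^2)\Lambda$, we have $\Sigma=iD(v)/\omega+\cO(\omega^0)$ with
\begin{equation}
\label{Eq:Projection}
\cE\cdot D(v)\cE=x\cdot\left[v\Lambda+(1-v^2)\Lambda(\chi+v\Lambda)^{-1}\Lambda\right]x\; .
\end{equation}
The matrix in brackets is symmetric. At $v=0$ this is the familiar projection of the currents onto the conserved charges \cite{Mazur,DoyonSpohn}, which has also been combined with anomalies in the theory of metals \cite{Else}. Inverting $\chi+v\Lambda$ by blocks gives
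\begin{subequations}
\label{Eq:Drude}
\begin{equation}
D(v)=vK+(1-v^2)\left[\frac{\rho\rho^\tr}{w_v}+M_v^\tr H_v^{-1}M_v\right] ,
\end{equation}
where $w_v=w+vg$, $j_v=j+v\rho$ and
\begin{equation}
M_v=K-\frac{j_v\rho^\tr}{w_v}\; ,\quad H_v=H+vK-\frac{j_vj_v^\tr}{w_v}\; .
\end{equation}
\end{subequations}
Both $w_v$ and $H_v$ are positive definite, so the weights have no singularity within a stable phase. Onsager reciprocity holds for every $v$. The heat current for which it holds is $T\delta S^z$, which in a drifting state contains a term $-\sinh\eta\,\delta T^{zz}$.

For one current and $v=0$, let $e=(-n,s)$. Then $M_0\cE=(T\cE_1-\mu\cE_0)Ke/w$, and the poles are
\begin{subequations}
\label{Eq:OneCurrent}
\begin{align}
\sigma&\simeq\frac i\omega\left[\frac{n^2}{w}+\Delta\right] ,\quad
\alpha\simeq\frac i\omega\left[\frac{ns}{w}-\frac\mu T\Delta\right] ,\\
\kappa&\simeq\frac i\omega\left[\frac{Ts^2}{w}+\frac{\mu^2}{T}\Delta\right] ,
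\end{align}
with $\Delta=(T/w)^2\,Ke\cdot H_0^{-1}Ke$. Denoting derivatives of $p$ by subscripts,
\begin{equation}
\Delta=\frac{T^2}{w}\,
\frac{k^2s^2p_{TT}+2k\gamma sn\,p_{T\mu}+\gamma^2n^2p_{\mu\mu}-k^2\gamma^2w}
{w\det H-k^2\mu^2p_{TT}+2k\gamma\mu Tp_{T\mu}-\gamma^2T^2p_{\mu\mu}}\; .
\end{equation}
\end{subequations}
For $\gamma=0$ this is Eq.~(28) of \cite{ABMM}, once a factor $1/w$ in their $\Xi$ and a factor $1/T$ in their $\alpha$ are restored. Both factors are required by dimensional analysis.

As a second check, take a parity-invariant $U(1)_V\times U(1)_A$ fluid in a vector magnetic field at $\mu_5=v=0$. Here $\gamma=0$, and the only non-zero entries of $K$ are $k^{VA}=k^{AV}=k$. With $\chi_5$ the axial susceptibility, \eqref{Eq:Drude} gives
\begin{equation}
D^{VV}=\frac{n^2\chi_5+k^2(Ts-\mu n)}{w\chi_5-k^2\mu^2}\; .
\end{equation}
This agrees with Eq.~(3.2a) of \cite{Relaxation} when all relaxation times there are replaced by $i/\omega$.

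\textit{The meaning of the frame dependence.}
A general frame has velocity $\tilde u=u\cosh f+b\sinh f$, with $f(y,B)$ odd in $B$, and a unit normal $\tilde b$. Linearising around $\tilde u^\mu=(1,0)$ selects the state with
\begin{equation}
\label{Eq:Drift}
v=-\tanh f\; .
\end{equation}
Different frames thus single out different states. This was recognised for the velocities of the hydrodynamic modes by Abbasi, Taghinavaz and Naderi \cite{AbbasiFrames}. We now show that it accounts for all of the frame dependence of the $B^2$ term of $\sigma$.

Take $N=1$ and a weak field, with the thermodynamics smooth at $B=0$. In the general frame the exact homogeneous relations have the form
\begin{subequations}
\begin{align}
T^{\mu\nu}&=\tilde\epsilon\,\tilde u^\mu\tilde u^\nu+\tilde p\,\tilde b^\mu\tilde b^\nu+\tilde q\,(\tilde u^\mu\tilde b^\nu+\tilde b^\mu\tilde u^\nu)\; ,\\
J^\mu&=\tilde n\,\tilde u^\mu+\tilde\jmath\,\tilde b^\mu\; .
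\end{align}
\end{subequations}
We use $\tilde\epsilon$ and $\tilde n$ as independent variables and set $\tilde w=\tilde\epsilon+\tilde p$. A rotation by $\pi$ about the $x$ axis shows that $\tilde q$ and $\tilde\jmath$ are odd in $B$. Hence
\begin{equation}
\tilde q=\xi^\epsilon_BB+\cO(B^3)\; ,\qquad\tilde\jmath=\xi_BB+\cO(B^3)\; ,
\end{equation}
where $\xi^\epsilon_B$ and $\xi_B$ are the first-order transport coefficients of that frame. The $1/\omega$ response to an electric field obeys
\begin{subequations}
\begin{align}
\delta\tilde\epsilon+2\tilde q\,\delta\tilde v&=(i/\omega)\,\tilde\jmath E\; ,\\
\delta\tilde n+\tilde\jmath\,\delta\tilde v&=(i/\omega)\,kE\; ,\\
\delta\tilde q+\tilde w\,\delta\tilde v&=(i/\omega)\,\tilde nE\; ,
\end{align}
\end{subequations}
and $\delta J^z=\delta\tilde\jmath+\tilde n\,\delta\tilde v$. With $r=\tilde n/\tilde w$, the last equation gives $\delta J^z=(i/\omega)r\tilde nE+\delta\tilde\jmath-r\delta\tilde q$. In the first two we may set $\delta\tilde v=(i/\omega)rE$, which changes $\delta\tilde\epsilon$ and $\delta\tilde n$ only at $\cO(B^3)$. The electric weight is therefore
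\begin{align}
\label{Eq:Weak}
D^{11}={}&\frac{\tilde n^2}{\tilde w}
+(\tilde\jmath-2r\tilde q)\left(\frac{\partial\tilde\jmath}{\partial\tilde\epsilon}-r\frac{\partial\tilde q}{\partial\tilde\epsilon}\right)\nonumber\\
&+(k-r\tilde\jmath)\left(\frac{\partial\tilde\jmath}{\partial\tilde n}-r\frac{\partial\tilde q}{\partial\tilde n}\right)+\cO(B^4)\; .
\end{align}
Rewritten with $T$ and $\mu$ as variables, this is precisely the pole of Eq.~(19) of \cite{ABMM}. We have not truncated the constitutive relations in deriving it. That expression is thus the true Drude weight, through $\cO(B^2)$, of the state \eqref{Eq:Drift}, provided that $n$ and $w$ in its leading term are read as the measured $J^t$ and $T^{tt}+T^{zz}$. Second-order coefficients, such as the magnetic susceptibility, enter only if these two densities are in turn expanded at fixed $T$ and $\mu$.

One can confirm this against \eqref{Eq:Drude}. To the order needed, $\tilde n=n+vk\mu+v^2n/2$, $\tilde w=w+2vg+2v^2w$, $\tilde\jmath=k\mu+vn$ and $\tilde q=g/2+vw$. The derivatives of $v$ cancel in \eqref{Eq:Weak}, and both formulae reduce to
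\begin{equation}
D^{11}=(1-v^2)\frac{n^2}{w}+v\left(k-\frac{n^2g}{w^2}\right)+h\cdot H^{-1}h+\cO(B^4)\; ,
\end{equation}
with $h=(0,k)-(n/w)(j+v\rho)$. In particular, the result of \cite{LLS} describes the state of zero momentum, and the thermodynamic frame describes the state of zero drag.

The effect is simplest at $\mu=0$ when $p$ is even in $\mu$. Then, at any field,
\begin{equation}
\label{Eq:Neutral}
D^{11}(v)=k\,\frac{k+vp_{\mu\mu}}{p_{\mu\mu}+vk}\; ,
\end{equation}
which is $k^2/p_{\mu\mu}+kv$ at weak field. The second term arises because the anomaly creates charge at the rate $kE$ and the drift carries it along. By \eqref{Eq:Landau}, the state of zero momentum has $v\simeq-\gamma T^2/2w$. For the equation of state of one free Weyl fermion, $w=7\pi^2T^4/90$ and $p_{\mu\mu}=T^2/6$. The weight is then $3B^2/8\pi^4T^2$ at zero drag, and $9/14$ of this at zero momentum.

\textit{An optimally bounded conductivity.}
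We now remove the unknown matrix $H$. Since $H_v>0$, Eq.~\eqref{Eq:Drude} gives at once
\begin{equation}
\label{Eq:Lower}
D(v)\geq vK+(1-v^2)\frac{\rho\rho^\tr}{w+vg}\; .
\end{equation}
At $v=0$ the anomaly can thus only raise the weights above the momentum contribution $\rho\rho^\tr/w$.

For the upper bound we define
\begin{equation}
L=\tfrac12(L_++L_-)\; ,\qquad\cK=\tfrac12(L_--L_+)\; .
\end{equation}
These matrices depend only on $y$, $\rho$ and $K$, and $\cK y=0$. The inequalities \eqref{Eq:Lpm} say that $H-L\geq\pm\cK$. It follows that $H-L\geq0$ and that $\cK$ vanishes on the kernel of $H-L$. The two forms can therefore be diagonalised together,
\begin{equation}
\label{Eq:Diagonal}
H-L=\sum_i r_ir_i^\tr\; ,\qquad\cK=\sum_i\theta_i\,r_ir_i^\tr\; ,
\end{equation}
with linearly independent vectors $r_i$ and $|\theta_i|\leq1$. Let
\begin{equation}
\label{Eq:P}
P=\sum_i|\theta_i|\,r_ir_i^\tr\; .
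\end{equation}
Then $H\geq L+P$ and $P\geq\pm\cK$. Denote by $\chi_*$ the matrix $\chi$ with $H$ replaced by $L+P$, and set $R_\pm=(\chi_*\pm\Lambda)/2$. Explicitly,
\begin{equation}
\label{Eq:R}
2R_\pm=\frac{\ell_\pm\ell_\pm^\tr}{w\pm g}+\begin{pmatrix}P\pm\cK&0\\0&0\end{pmatrix}\geq0\; ,
\end{equation}
where $\ell_\pm=(j\pm\rho,\,w\pm g)$. We have $\Lambda=R_+-R_-$ and $\chi\geq R_++R_-$.

Next we write the second term of \eqref{Eq:Projection} as a maximum,
\begin{equation}
\label{Eq:Variational}
x\cdot\Lambda(\chi+v\Lambda)^{-1}\Lambda x=\max_\zeta\left[2\zeta\cdot\Lambda x-\zeta\cdot(\chi+v\Lambda)\zeta\right] .
\end{equation}
Using $\chi\geq R_++R_-$ and completing the squares, the bracket is at most
\begin{equation}
\label{Eq:Squares}
\sum_\pm\left[\pm2\zeta\cdot R_\pm x-(1\pm v)\,\zeta\cdot R_\pm\zeta\right]
\leq\sum_\pm\frac{x\cdot R_\pm x}{1\pm v}\; .
\end{equation}
When this is inserted in \eqref{Eq:Projection}, the coefficient of $x\cdot R_\pm x$ is $\pm v+(1\mp v)=1$. The sum is $x\cdot\chi_*x$, and so
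\begin{equation}
\label{Eq:Upper}
D(v)\leq L+P\qquad\text{for all }|v|<1\; .
\end{equation}

Both bounds are optimal. Fix $v$ and any $y$, $\rho$, $K$ with $w>|g|$. Choose any decomposition $\cK=\sum_i\theta_ir_ir_i^\tr$ into independent vectors with $\theta_i\neq0$, define $P$ by \eqref{Eq:P}, and consider
\begin{equation}
H=L+P+\tau\,\mathbf 1\; ,\qquad\tau>0\; .
\end{equation}
By \eqref{Eq:R}, $\chi\pm\Lambda$ are then positive definite. The quadratic pressure with gradient $\rho$ and Hessian $H$ at $y$ is thus a stable and causal equation of state in a neighbourhood of $y$. As $\tau\to\infty$ we have $H_v^{-1}\to0$, and $D(v)$ tends to the lower bound.

For the opposite limit, $\cK y=0$ implies $r_i\cdot y=0$. The vectors $(r_i,0)$ are therefore orthogonal to both $(y,0)$ and $(0,1)$. On these two vectors $\ell_\pm$ takes the values $(w\pm g)(\pm1,1)$. Hence $\ell_+$, $\ell_-$ and the $(r_i,0)$ are linearly independent. Each $r_i$ appears in only one of $P\pm\cK$, so the ranges of $R_+$ and $R_-$ intersect trivially. We can then choose $\zeta$, independently of $\tau$, such that
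\begin{equation}
R_\pm\zeta=\pm\frac{R_\pm x}{1\pm v}
\end{equation}
for both signs. This $\zeta$ saturates \eqref{Eq:Squares}. Using it as a trial vector in \eqref{Eq:Variational} shows that $D(v)\to L+P$ as $\tau\to0$. No better bounds follow from stability and causality.

If $\cK$ is semidefinite, then $P=\pm\cK$ and $L+P$ is simply the larger of $L_\pm$. This is always the case for one current, because $\cK$ is then a $2\times2$ matrix with a null vector. For the electric weight we find
\begin{equation}
\label{Eq:OneCurrentBound}
D^{11}(v)\leq\max_\pm\left[\frac{(n\pm cB\mu)^2}{w\pm B(c\mu^2+c_gT^2)}\mp cB\right] ,
\end{equation}
at every field and drift, and hence for the static state of every frame. The bound on $D^{00}$ follows by exchanging $(n,\mu,c)$ with $(s,T,c_g)$.

At $v=0$ we can state the result as the full range of the function $\Delta$ in \eqref{Eq:OneCurrent}. Write $(0,1)=(ny+Te)/w$, and use $L_\pm y=\rho$, $\rho\cdot e=0$ and $g\,(e\cdot Ke)-(j\cdot e)^2=k\gamma w^2$. This gives
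\begin{equation}
\label{Eq:DeltaBound}
0\leq\Delta\leq\frac{T^2}{w}\max_\pm\frac{\pm(ks^2+\gamma n^2)-k\gamma w}{w\mp g}\; .
\end{equation}
For the model of \cite{ABMM}, in which $\gamma=0$, this is
\begin{equation}
0\leq\Delta\leq\frac{|cB|\,T^2s^2}{w\left(w-|cB|\mu^2\right)}\; .
\end{equation}
At $\mu=n=0$, Eq.~\eqref{Eq:OneCurrentBound} reduces to $D^{11}\leq|cB|$. The quadratic growth of the magnetoconductivity must then give way to at most linear growth. In this special case the bound is, by \eqref{Eq:Neutral}, just the statement that the chiral magnetic wave \cite{KharzeevYee} is subluminal.

The upper bound is attained by a familiar equation of state. Let $p=\frac12|k|\mu^2+\frac12\gamma'T^2+p_0(B)$ with $\gamma'>|\gamma|$, as in a two-dimensional conformal theory with a chiral $U(1)$ current. Then $H=\mathrm{diag}(\gamma',|k|)$ equals $L_-$ for $k>0$ and $L_+$ for $k<0$. This is the case $\tau=0$ above, so $D(v)=H$ and $\sigma\simeq i|cB|/\omega$ for all $T$, $\mu$ and $v$. The lowest Landau level of a Weyl fermion \cite{NielsenNinomiya} is the limit $\gamma'\to|\gamma|$.

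With several currents $\cK$ can be indefinite, and $P$ then depends on $H$. The determinant of its charge block does not. Let a hat denote the block $A,B\geq1$. At most $N$ of the $\theta_i$ in \eqref{Eq:Diagonal} are non-zero, since the corresponding $r_i$ are independent and orthogonal to $y$. Comparing \eqref{Eq:Diagonal} with \eqref{Eq:P}, we obtain
\begin{equation}
\hat D(v)-\hat L\leq\hat P\; ,\qquad\det\hat P=|\det\hat\cK|\; .
\end{equation}
For the $U(1)_V\times U(1)_A$ fluid considered above, $\hat L=\mathrm{diag}(n^2,k^2\mu^2)/w$, and $\hat\cK$ is off-diagonal with entries $kTs/w$. Parity makes $\hat D$ diagonal. Therefore
\begin{equation}
\label{Eq:Dirac}
\left(D^{VV}-\frac{n^2}{w}\right)\left(D^{AA}-\frac{k^2\mu^2}{w}\right)\leq\left(\frac{kTs}{w}\right)^2 .
\end{equation}
Indeed, the first factor is non-negative by \eqref{Eq:Lower}. If the second is negative there is nothing to prove, and otherwise \eqref{Eq:Dirac} follows because the determinant is monotonic on positive matrices.

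\textit{Discussion.}
The longitudinal Drude weights of an anomalous fluid are properties of its equilibrium state, given at any field by \eqref{Eq:Drude}. Every frame computes them correctly, but a comparison with experiment or with a microscopic calculation must specify the drift. Stability of all the drifting states restricts the weights to the range between \eqref{Eq:Lower} and \eqref{Eq:Upper}. For one current, testing this range requires only $T$, $\mu$, $n$, $s$ and the anomaly coefficients, so it can be done directly in holographic models at finite density and strong field.

Our results concern the pole. The regular part of $\Sigma$ is frame independent as well, but it is not fixed by thermodynamics. We have also left out relaxation \cite{LDS,Relaxation}, which is needed for a finite DC conductivity. Finally, the upper bound relies on the list of slow variables being complete, because additional conserved quantities can add to the Drude weight \cite{Mazur}. Free fermions and fluids with a slowly relaxing current \cite{BuSun} are examples. In a Lorentz-invariant fluid, a weight above \eqref{Eq:OneCurrentBound} would be evidence for such additional modes.

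\begin{thebibliography}{99}

\bibitem{SonSurowka} D.~T.~Son and P.~Sur\'owka, Hydrodynamics with triangle anomalies, Phys. Rev. Lett. \textbf{103}, 191601 (2009).

\bibitem{Rajagopal} K.~Rajagopal and A.~V.~Sadofyev, Chiral drag force, JHEP \textbf{10} (2015) 018.

\bibitem{StephanovYee} M.~A.~Stephanov and H.-U.~Yee, The no-drag frame for anomalous chiral fluid, Phys. Rev. Lett. \textbf{116}, 122302 (2016), arXiv:1508.02396.

\bibitem{LLS} K.~Landsteiner, Y.~Liu and Y.-W.~Sun, Negative magnetoresistivity in chiral fluids and holography, JHEP \textbf{03} (2015) 127, arXiv:1410.6399.

\bibitem{LDS} A.~Lucas, R.~A.~Davison and S.~Sachdev, Hydrodynamic theory of thermoelectric transport and negative magnetoresistance in Weyl semimetals, Proc. Natl. Acad. Sci. USA \textbf{113}, 9463 (2016).

\bibitem{AbbasiMagneto} N.~Abbasi, A.~Ghazi, F.~Taghinavaz and O.~Tavakol, Magneto-transport in an anomalous fluid with weakly broken symmetries, in weak and strong regime, JHEP \textbf{05} (2019) 206.

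\bibitem{ABMM} A.~Amoretti, D.~K.~Brattan, L.~Martinoia and I.~Matthaiakakis, Leading order magnetic field dependence of conductivities in anomalous hydrodynamics, arXiv:2212.09761. Equation numbers refer to the arXiv version.

\bibitem{Ammon} M.~Ammon, S.~Grieninger, J.~Hernandez, M.~Kaminski, R.~Koirala, J.~Leiber and J.~Wu, Chiral hydrodynamics in strong external magnetic fields, JHEP \textbf{04} (2021) 078, arXiv:2012.09183.

\bibitem{Relaxation} A.~Amoretti, D.~K.~Brattan, L.~Martinoia, I.~Matthaiakakis and J.~Rongen, Relaxation terms for anomalous hydrodynamic transport in Weyl semimetals from kinetic theory, JHEP \textbf{02} (2024) 071, arXiv:2309.05692.

\bibitem{Lublinsky} M.~Lublinsky and H.~Tzarfati, Chiral plasma under strong magnetic fields: a holographic analysis of transport phenomena, arXiv:2606.10689.

\bibitem{LMP} K.~Landsteiner, E.~Meg\'ias and F.~Pena-Benitez, Gravitational anomaly and transport phenomena, Phys. Rev. Lett. \textbf{107}, 021601 (2011).

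\bibitem{JLY} K.~Jensen, R.~Loganayagam and A.~Yarom, Thermodynamics, gravitational anomalies and cones, JHEP \textbf{02} (2013) 088, arXiv:1207.5824.

\bibitem{DHN} S.~Dubovsky, L.~Hui and A.~Nicolis, Effective field theory for hydrodynamics: Wess-Zumino term and anomalies in two spacetime dimensions, Phys. Rev. D \textbf{89}, 045016 (2014), arXiv:1107.0732.

\bibitem{JainSharma} S.~Jain and T.~Sharma, Anomalous charged fluids in 1+1d from equilibrium partition function, JHEP \textbf{01} (2013) 039, arXiv:1203.5308.

\bibitem{Gavassino} L.~Gavassino, M.~Antonelli and B.~Haskell, Thermodynamic stability implies causality, Phys. Rev. Lett. \textbf{128}, 010606 (2022).

\bibitem{KharzeevYee} D.~E.~Kharzeev and H.-U.~Yee, Chiral magnetic wave, Phys. Rev. D \textbf{83}, 085007 (2011), arXiv:1012.6026.

\bibitem{Luttinger} J.~M.~Luttinger, Theory of thermal transport coefficients, Phys. Rev. \textbf{135}, A1505 (1964).

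\bibitem{Mazur} P.~Mazur, Non-ergodicity of phase functions in certain systems, Physica \textbf{43}, 533 (1969); M.~Suzuki, Ergodicity, constants of motion, and bounds for susceptibilities, Physica \textbf{51}, 277 (1971).

\bibitem{DoyonSpohn} B.~Doyon and H.~Spohn, Drude weight for the Lieb-Liniger Bose gas, SciPost Phys. \textbf{3}, 039 (2017).

\bibitem{Else} D.~V.~Else, 't~Hooft anomalies in metals, arXiv:2502.19471.

\bibitem{AbbasiFrames} N.~Abbasi, F.~Taghinavaz and K.~Naderi, Hydrodynamic excitations from chiral kinetic theory and the hydrodynamic frames, JHEP \textbf{03} (2018) 191, arXiv:1712.06175.

\bibitem{NielsenNinomiya} H.~B.~Nielsen and M.~Ninomiya, The Adler-Bell-Jackiw anomaly and Weyl fermions in a crystal, Phys. Lett. B \textbf{130}, 389 (1983).

\bibitem{BuSun} Y.~Bu and X.~Sun, Anomalous Maxwell--Cattaneo dynamics from effective theory and holography, arXiv:2612.50529.

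\end{thebibliography}

\end{document}
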